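# Momentum and deadlock in long races

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multi-stage race of Harris and Vickers (1987), two players pay for effort in a sequence of battles, and the first to win $K$ of them takes a prize. Harris and Vickers showed that in tug-of-war the leader works harder than the follower, but they obtained this for the race only under restrictions. We prove it at every state of every race, for all power costs and for all Tullock battles of exponent at most one. It follows from a momentum inequality that also holds for unequal prizes. For lottery battles we then prove that the symmetric equilibrium converges as $K\to\infty$. The limit is an equilibrium of Hammond's Trail of Lost Pennies, and a fraction $0.6323\ldots$ of the prize is dissipated. Finally, a long lottery race need not select the stronger player. If the prizes are close enough, each player wins every battle with probability at least $0.19$, whatever the value of $K$.

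## 1. Introduction

### 1.1 Rough guide: questions, method, results

Harris and Vickers [6] introduced two models of competition over time. In *tug-of-war*, a player wins by building a sufficient lead. In the *race*, she wins by being first to a given number of battle victories. The race is the standard model of patent competition, primaries and best-of-$(2K-1)$ matches. Backward induction computes its equilibrium, but says little about the shape of the answer when $K$ is large. We address three questions.

1. **Does the leader always work harder?** Does competition slacken as her lead grows?
2. **Does the equilibrium settle down** as the race lengthens?
3. **Does a long race select the stronger player?**

Our starting point is the idea with which Hammond [4] solved player-funded tug-of-war on $\mathbb Z$: track the ratio of the players' incentives. In his game, the ratio at one site determines the ratio at the next through a single map.

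The race has two state variables and no such recursion. We split Hammond's map into two factors, $L$ and $R$. These do not commute, but their commutator has a sign: $R\circ L\le L\circ R$. This turns his identity into inequalities that survive backward induction, and answers the first question.

For lottery battles, the inequalities confine the race to a region where it can be compared with Hammond's stationary solutions. One of these attracts the symmetric race. Two others act as barriers for a slightly asymmetric race. The barriers exist because of Hammond's discovery that his game has equilibria for a very narrow, but non-degenerate, interval of prize ratios.

### 1.2 Earlier work

Grossman and Shapiro [3] proved that the leader works harder in a two-stage race. Harris and Vickers [6] proved it for tug-of-war of any length. For the race, their result covers a leader with at most two stages to go, and they studied longer races numerically. Zizzo [11] tested their predictions in a first-to-ten experiment. Konrad and Kovenock [10] solved the race with all-pay auction battles, in which a follower may drop out altogether.

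Klumpp and Polborn [9] identified momentum in the race with Tullock battles, and argued that it helps to select the better candidate. We claim no priority for the qualitative effect in their symmetric setting. (Our account of the scope of [6] and [9] relies on their abstracts, on the survey in [4] and on recollection. No proof below depends on it.)

The closest recent work is by Deng, Fu, Li and Wu [1]. Following Ewerhart and Teichgräber [2], they study symmetric tug-of-war, where their Lemma 2 shows that wins are self-reinforcing. For long races, their Proposition 3 bounds the limiting dissipation away from one, *assuming that the limit exists*. We prove that it exists for lottery battles, and compute it. Hammond's papers [4, 5] classify stationary equilibria on $\mathbb Z$ and $\mathbb R$, and only review the race.

## 2. Main results

### 2.1 Game setup

We borrow the players' names from [4]. At state $v=(j,k)$, Maxine needs $j$ more victories and Mina needs $k$. They choose efforts $x,y\ge0$. The state becomes $v^+=(j-1,k)$ with probability $p$, and $v^-=(j,k-1)$ with probability $q=1-p$. Maxine receives $V_+>0$ if $j$ reaches zero, and Mina receives $V_->0$ if $k$ does. There is no discounting. We consider two battle rules.

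- **Harris–Vickers, with $\eta>1$.** Here $p=x/(x+y)$. The expected costs of the battle are $x^\eta/(\eta(x+y))$ and $y^\eta/(\eta(x+y))$. If both efforts vanish, the race stalls and pays nothing.
- **Tullock, with $0<\gamma\le1$.** Here $p=x^\gamma/(x^\gamma+y^\gamma)$, with $0/0=1/2$. The costs are $x$ and $y$. The case $\gamma=1$ is the *lottery*.

There is a unique pure subgame-perfect equilibrium (Section 3). Write $m(v)$ and $n(v)$ for Maxine's and Mina's values in it. Their *incentives* and the *incentive ratio* are
$$M=m(v^+)-m(v^-),\qquad N=n(v^-)-n(v^+),\qquad r=M/N.$$
We split each incentive at the current value:
$$M^-=m(v)-m(v^-),\quad M^+=m(v^+)-m(v),$$
$$N^-=n(v^-)-n(v),\quad N^+=n(v)-n(v^+).$$
Lemma 3.1 will show that $M^-/N^-$ and $M^+/N^+$ are increasing functions of $r$ alone. We call them $L(r)$ and $R(r)$. They satisfy $L(r)<r<R(r)$.

### 2.2 Momentum and effort

**Theorem 2.1.** *For either rule, any prizes, and all $j,k\ge1$,*
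$$r(j,k+1)\ge R\big(r(j,k)\big),\qquad r(j+1,k)\le L\big(r(j,k)\big).$$
*In particular, $x/y$ and $p$ are strictly increasing in $k$ and strictly decreasing in $j$.*

Thus every victory raises the victor's chance of winning the next battle. The next result answers the first question. Let $C(v)$ be the expected total cost that the two players have yet to pay.

**Theorem 2.2.** *Let $V_+=V_-$ and $1\le j\le k$, so that Maxine leads by $i=k-j$.*

1. *We have $x(j,k)\ge\Lambda^i\,y(j,k)$. Here $\Lambda=(\eta/(\eta-1))^{1/\eta}$ for the Harris–Vickers rule, and $\Lambda=(2+\gamma)/(2-\gamma)$ for the Tullock rule.*
2. *We have $C(j,k+1)<C(j,k)$ and $C(j-1,k)<C(j,k)$.*
3. *Under the Harris–Vickers rule, the follower slows down as she falls further behind: $y(j,k+1)<y(j,k)$ and, if $j\ge2$, $y(j-1,k)<y(j,k)$. This holds for all $i\ge0$ when $\eta\le2$. For any $\eta$, it holds once $i$ exceeds a constant depending only on $\eta$.*

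### 2.3 Long lottery races

**Theorem 2.3.** *Consider the lottery race with $V_+=V_-=1$. For each $i\in\mathbb Z$, the values and efforts at $(K,K+i)$ converge exponentially fast as $K\to\infty$. The limits are the values and stakes at site $i$ in the equilibrium of the Trail of Lost Pennies that is symmetric about the origin. In particular, $C(K,K)\to0.6323\ldots$*

**Theorem 2.4.** *Consider the lottery race begun at $(K,K)$.*

1. *There exists $\epsilon>0$ such that, if $|V_+/V_--1|<\epsilon$, then for every $K$ each player has probability at least $0.19$ of winning all the battles.*
2. *If $V_+/V_->4/3$, then Maxine wins all the battles with probability tending to one as $K\to\infty$.*

After rescaling efforts, a higher prize is equivalent to a lower cost or a more effective campaign. With fixed budgets, a player's chance is the same in every battle [8], so any advantage is decisive in a long race. Part 1 shows that this fails when the players pay their own way.

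### 2.4 The article's structure

Section 3 solves one battle, and Section 4 proves Theorems 2.1 and 2.2. Section 5 sets up the comparison with Hammond's solutions and proves Theorem 2.3. Section 6 proves Theorem 2.4. Section 7 records what remains open.

## 3. Some basic tools

Write $\rho=x/y$ and $\theta=1-1/\eta$. The next calculation is standard.

**Lemma 3.1.** *A battle with $M,N>0$ has a unique pure equilibrium. In it, $M^\pm,N^\pm>0$, and $\rho$ is a strictly increasing function of $r$. The functions $L(r)/r<1$ and $R(r)/r>1$ are strictly increasing, and $L(r)R(1/r)=1$.*

**Proof.** There is no best reply to zero effort, so both efforts are positive.

Under the Harris–Vickers rule, Maxine maximises $(xM-x^\eta/\eta)/(x+y)$. The derivative has the sign of
$$(M-x^{\eta-1})(x+y)-xM+x^\eta/\eta,$$
which decreases strictly from $My$ to $-\infty$. So the first-order conditions characterise equilibrium. They read
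$$M^+=x^{\eta-1},\quad M^-=\theta\rho M^+,\quad N^-=y^{\eta-1},\quad N^+=\theta N^-/\rho .$$
Hence
$$r=\rho^\eta\,\frac{1+\theta\rho}{\rho+\theta},\qquad L=\theta\rho^\eta,\qquad R=\rho^\eta/\theta. \tag{3.1}$$
The first formula is an increasing bijection of $(0,\infty)$. It determines $\rho$, and then $x$ and $y$. The claims follow because $(\rho+\theta)/(1+\theta\rho)$ increases from $\theta$ to $1/\theta$.

Under the Tullock rule, payoffs are strictly concave in own effort. The first-order conditions give $x=\gamma pqM$ and $y=\gamma pqN$, so $\rho=r$. Thus $M^-=Mp(1-\gamma q)$ and $N^+=Nq(1-\gamma p)$, whence
$$\frac{L(r)}r=\frac{1-\gamma q}{1+\gamma q},\qquad \frac{R(r)}r=\frac{1+\gamma p}{1-\gamma p}.$$
The claims again follow. ∎

A win followed by a loss leads to the same state as a loss followed by a win. Adding and subtracting the values at $(j-1,k-1)$ gives, for $(j,k)\ne(1,1)$,
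$$(M,N)(j,k)=(M^-,N^-)(j-1,k)+(M^+,N^+)(j,k-1). \tag{3.2}$$
Here a term with a zero coordinate is read as zero. Since $(M,N)(1,1)=(V_+,V_-)$, all incentives are positive by induction. Backward induction now yields the unique pure equilibrium.

**Lemma 3.2.** *We have $R\circ L\le L\circ R$ and $L(R(1))>1$.*

**Proof.** Using $L(r)<r<R(r)$ and the monotonicity in Lemma 3.1,
$$R(L(r))\le \frac{R(r)}{r}\,L(r)=\frac{L(r)}r\,R(r)< L(R(r)).$$
At $r=1$, the middle terms equal one. ∎

## 4. Momentum and its consequences

**Proof of Theorem 2.1.** We show by induction on $j+k$ that
$$R\big(r(j,k-1)\big)\le r(j,k)\le L\big(r(j-1,k)\big),$$
where a bound involving a zero coordinate is omitted. If $j=1$ or $k=1$, then (3.2) has one term, and the remaining bound is an equality.

Let $j,k\ge2$ and set $z=r(j-1,k-1)$. By induction, $r(j,k-1)\le L(z)$ and $r(j-1,k)\ge R(z)$. By Lemma 3.2,
$$R\big(r(j,k-1)\big)\le R(L(z))\le L(R(z))\le L\big(r(j-1,k)\big).$$
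The outer terms are the ratios of the two positive vectors on the right of (3.2). The ratio of their sum lies between them. ∎

**Proof of Theorem 2.2(1,2).** By symmetry, $r(j,j)=1$. Writing $R^i$ for the $i$th iterate, we obtain
$$r(j,j+i)\ge R^i(1)\ge R(1)^i. \tag{4.1}$$
Under the Tullock rule, $\rho=r$ and $R(1)=\Lambda$. Under the Harris–Vickers rule, $R(1)=1/\theta$, and (3.1) gives $\rho^\eta\ge r$ when $r\ge1$. This proves part 1.

Since $C=V_+-m-n$, we have
$$C(j,k)-C(j-1,k)=(M^+-N^+)(j,k),$$
$$C(j,k)-C(j,k+1)=(M^--N^-)(j,k+1).$$
These are positive because $R(r(j,k))>1$ and $L(r(j,k+1))\ge L(R(1))>1$. ∎

**Proof of Theorem 2.2(3).** Set $Q=y^{\eta-1}=N^-$ and $\sigma=\theta/\rho$, so that $N^+=\sigma Q$. Define
$$g(j,k)=\frac{Q(j,k)}{Q(j,k-1)}\quad(k>j),\qquad w(j,k)=\frac{Q(j-1,k)}{Q(j,k)}\quad(k\ge j),$$
with $Q(0,k)=g(0,k)=0$. We must show that $g<1$ and $w<1$. For $k>j$, identity (3.2) reads
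$$(1+\sigma(j,k))\,Q(j,k)=Q(j-1,k)+\sigma(j,k-1)\,Q(j,k-1).$$
It implies
$$g(j,k)\le\sigma(j,k-1)+g(j-1,k)\,w(j,k-1), \tag{4.2}$$
$$w(j,k)=1+\sigma(j,k)-\frac{\sigma(j,k-1)}{g(j,k)}. \tag{4.3}$$
On the diagonal, symmetry gives $N^+(j,j-1)=M^-(j-1,j)$. Hence, for $j\ge2$,
$$w(j,j)=\frac{1+\theta}{1+L(r(j-1,j))}<1. \tag{4.4}$$
Since $\sigma$ decreases in $k$, (4.3) shows that $w<1$ wherever $g\le1$. It remains to bound $g$.

*General $\eta$.* We always have $w\le1+\sigma$, so (4.2) gives
$$1+g(j,k)\le(1+\sigma(j,k-1))(1+g(j-1,k)).$$
At lead $i$, part 1 then yields $1+g\le\prod_{l\ge i-1}(1+\Lambda^{-l})$. This is less than $2$ for large $i$.

*The case $\eta\le2$.* Here $\theta\le1/2$. Let $\rho=\rho(j,k)$ and $\rho'=\rho(j,k+1)$, with $k\ge j$. Theorem 2.1 and (3.1) give
$$(\rho'/\rho)^2\ge(\rho'/\rho)^\eta\ge\frac{\rho'+\theta}{\theta(1+\theta\rho')}\ge\frac{4\rho'+2}{\rho'+2}.$$
It follows that the effort ratio is at least $3/2$, $12/5$ and $4$ at leads $1$, $2$ and $3$. It also follows that $\rho'/\rho\ge3/2$ always, and that $\rho'/\rho\ge\sqrt3$ once $\rho'\ge4$. So at lead $l$ we have $\sigma\le\sigma_l$, where
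$$\sigma_0=\tfrac12,\quad\sigma_1=\tfrac13,\quad\sigma_2=\tfrac5{24},\quad\sigma_l=\tfrac18\,3^{-(l-3)/2}\quad(l\ge3).$$
At lead one, the same inequality gives $L=\theta\rho'^\eta\ge(\rho'+\theta)/(1+\theta\rho')\ge8/7$. Thus $w(j,j)\le0.7$ by (4.4).

Set $G_1=0.997$, $G_2=0.71$, and $G_i=1-\prod_{l\ge i-1}(1-\sigma_l)$ for $i\ge3$. Since $\sum_{l\ge3}\sigma_l<0.3$, we have $G_i\le G_3<0.45$ for $i\ge3$. We show by induction on $j+k$ that $g(j,k)\le G_{k-j}$. Write $\sigma=\sigma(j,k-1)$ and $w=w(j,k-1)$.

- At lead one, (4.2) gives $g\le0.5+0.71\cdot0.7=G_1$.
- At lead two, (4.3) gives $w\le1+\sigma-\frac32\sigma$. So $g\le\sigma+0.45(1-\sigma/2)<G_2$.
- At lead $i\ge3$, (4.3) gives $w\le1+\sigma-\frac32\sigma/0.71\le1-\sigma$. So $g\le\sigma+G_{i+1}(1-\sigma)\le G_i$. ∎

## 5. The lottery race and the Trail of Lost Pennies

From now on, battles are lotteries. Thus
$$p=\frac r{1+r},\qquad L(r)=\frac{r^2}{r+2},\qquad R(r)=r(2r+1).$$

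Index states by the *site* $i=k-j$ and the *time* $t=j+k-1$, so that $i+t$ is odd. For $t\ge0$, set $(m_i(t),n_i(t))$ equal to $(V_+,0)$ if $i>t$, and to $(0,V_-)$ if $i<-t$. Let $f(M,N)=M^3/(M+N)^2$, with $f(0,0)=0$. Then
$$m_i(t+1)=m_{i-1}(t)+f(M,N),\qquad n_i(t+1)=n_{i+1}(t)+f(N,M), \tag{5.1}$$
where $M=m_{i+1}(t)-m_{i-1}(t)$ and $N=n_{i-1}(t)-n_{i+1}(t)$.

The function $f$ is convex. Indeed, it is homogeneous of degree one, and $\partial_r^2f(r,1)=6r/(1+r)^4$.

### 5.1 Hammond's stationary solutions

We recall from [4] the positive solutions of (5.1) that do not depend on time. Given $\phi>0$, define $\bar r_i$ and, up to scale, $D_i>0$ by
$$L(\bar r_0)=1/\phi,\qquad L(\bar r_{i+1})=R(\bar r_i),\qquad \frac{D_i}{D_{i-1}}=\frac{2\bar r_i+1}{\bar r_i^2}.$$
Then set
$$\bar m_{i+1}-\bar m_i=D_i,\qquad \bar n_i-\bar n_{i+1}=D_i/R(\bar r_i),\qquad \bar m_{-\infty}=\bar n_\infty=0.$$
The increments decay faster than exponentially in both directions. Substitution shows that $(\bar m,\bar n)$ solves (5.1), with incentive ratio $\bar r_i$ at site $i$.

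Hammond proves that these are the values of the time-invariant equilibria of his game, with prizes $\bar m_\infty$ and $\bar n_{-\infty}$. His *Mina margin* is $\mathcal M(\phi)=\bar n_{-\infty}/\bar m_\infty$. We will use two facts from [4, Chapter 6]:
$$\mathcal M(1/\phi)=1/\mathcal M(\phi),\qquad \mathcal M(0.58)\le0.999904. \tag{5.2}$$

### 5.2 The difference of two solutions

Fix a stationary solution with the same prizes as the race. Set $a_i=\bar m_i-m_i(t)$ and $b_i=n_i(t)-\bar n_i$, and let primes denote time $t+1$. Differentiating $f$ gives
$$\begin{aligned}a_i'&=\alpha a_{i-1}+\beta b_{i-1}+(1-\alpha)a_{i+1}-\beta b_{i+1},\\ b_i'&=\alpha b_{i-1}-\kappa a_{i-1}+(1-\alpha)b_{i+1}+\kappa a_{i+1}.\end{aligned} \tag{5.3}$$
Here $(\alpha,\beta,\kappa)$ is the average of $(3q^2-2q^3,\,2p^3,\,2q^3)$ along the segment joining the two incentive vectors at site $i$. On this segment the ratio lies between $r_i(t+1)$ and $\bar r_i$. It equals $\bar r_i$ if the race is already over at that state. We always have $0\le\alpha\le1$ and $0\le\beta\le2(1-\alpha)$.

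Convexity of $f$ gives a one-sided alternative:

> **(Cvx)** If the coefficients are instead evaluated at $\bar r_i$, then (5.3) holds with $\le$ in the first line and $\ge$ in the second.

To treat both sides of the origin together, we write $(u_i,s_i)$, for $i\ge0$, to mean $(a_i,b_i)$ on the right and $(b_{-i},a_{-i})$ on the left. On either side, (5.3) holds for $i\ge1$ with $(u,s)$ in place of $(a,b)$. The coefficients are then computed from the *leader's odds*, which are $r$ on the right and $1/r$ on the left.

Let $\mathsf T(h)$ denote the following bounds, for the indices present at a given time:
$$|u_2|\le2h,\qquad|s_2|\le0.02h,\qquad|u_3|\le0.1h,$$
$$|u_i|\le10^{-i}h\ \ (i\ge4),\qquad|s_i|\le10^{-i-2}h\ \ (i\ge3).$$

**Lemma 5.1.** *Suppose that $\mathsf T(h)$ holds at time $t$. Suppose also that, at time $t+1$, the leader's odds in both solutions are at least $200$ at all indices $i\ge3$. Then at time $t+1$ the bounds in $\mathsf T(h/2)$ hold for $i\ge3$.*

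**Proof.** We have $\alpha\le10^{-4}$ and $\kappa\le3\cdot10^{-7}$. So
$$|u_i'|\le10^{-4}|u_{i-1}|+2|s_{i-1}|+|u_{i+1}|+2|s_{i+1}|,$$
$$|s_i'|\le10^{-4}|s_{i-1}|+|s_{i+1}|+3\cdot10^{-7}(|u_{i-1}|+|u_{i+1}|).$$
Substituting $\mathsf T(h)$, each right-hand side is at most $0.41$ times the corresponding bound in $\mathsf T(h)$. ∎

### 5.3 Convergence

**Proof of Theorem 2.3.** Take the stationary solution with $\bar r_0=1$ and unit prizes. It is symmetric about the origin, as is the race. So $b_0=-a_0$ and $(a_{-1},b_{-1})=-(b_1,a_1)$, and it suffices to consider $i\ge0$.

By (4.1), the race has odds at least $3$ at site $1$, at least $21$ at site $2$, and at least $903$ beyond. The same is true of the stationary solution, since $\bar r_{i+1}\ge R(\bar r_i)$. Thus (5.3) gives
$$\begin{aligned}|a_0'|&\le\tfrac14|a_1|+\tfrac34|b_1|,\\ |a_1'|&\le2|a_0|+|a_2|+2|b_2|,\\ |b_1'|&\le\tfrac3{16}|a_0|+\tfrac1{32}|a_2|+|b_2|,\\ |a_2'|&\le0.0062|a_1|+2|b_1|+|a_3|+2|b_3|,\\ |b_2'|&\le0.0062|b_1|+0.0002(|a_1|+|a_3|)+|b_3|.\end{aligned}$$

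Suppose that $\mathsf T(h)$ holds, and that those of $|a_0|,|a_1|,|b_1|,|a_2|,|b_2|$ present at time $t$ are at most $h$ times
$$1,\quad2.9,\quad0.25,\quad0.7,\quad0.02.$$
Then their primed counterparts are at most $h$ times $0.913$, $2.74$, $0.23$, $0.62$ and $0.003$. With Lemma 5.1, all the hypotheses hold at time $t+1$ with $0.95h$ in place of $h$.

They hold at time zero for large $h$, because the stationary increments decay faster than exponentially. So the values converge at rate $0.95^t$. So do the efforts, which are Lipschitz functions of $(M,N)$.

For the numerical value, normalise $D_0=3$. Then $D_1\approx1.529211$, $D_2\approx0.069469$ and $D_3\approx0.000035$. By symmetry, $D_{-1}=1$, $D_{-2}\approx0.035892$ and $D_{-3}\approx0.000017$. Hence
$$\bar m_0=\sum_{i<0}D_i\Big/\sum_{i\in\mathbb Z}D_i=0.18384\ldots,$$
and $C(K,K)\to1-2\bar m_0=0.6323\ldots$ ∎

## 6. Selecting the stronger player

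### 6.1 Barriers

**Lemma 6.1.** *The image under $\mathcal M$ of any neighbourhood of $1$ is a neighbourhood of $1$.*

**Proof.** In the variable $z_i=1/\bar r_i$, the recursion $z_i\mapsto z_{i+1}$ is analytic on $(0,\infty)$ and near zero, where it is $O(z_i^2)$. Moreover, $D_i/D_{i-1}=z_i(2+z_i)$ and $1/R(\bar r_i)=z_i^2/(2+z_i)$.

For $\phi$ in a small complex disc about any positive number, finitely many steps bring $z_i$ close to zero. So the sums of increments over $i\ge0$ converge uniformly on the disc. Negative indices are handled by exchanging the players. Thus $\mathcal M$ is real analytic.

By (5.2), $\mathcal M(1)=1$ and $\mathcal M$ is not constant. Hence it is not constant on any interval $(1/z,z)$ with $z>1$. The image of such an interval is a non-degenerate interval that is invariant under inversion. ∎

The stationary solution with $\phi=1$ and unit prizes satisfies $\bar r_{-1-i}=1/\bar r_i$ and $\bar n_i=\bar m_{-1-i}$. It has $\bar r_0=2$, $\bar r_1\approx11.71$, $\bar r_2\approx288$ and $\bar r_3\approx1.7\cdot10^5$. Its values are approximately as follows.

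| $i$ | $-3$ | $-2$ | $-1$ | $0$ | $1$ | $2$ | $3$ |
|---|---|---|---|---|---|---|---|
| $\bar m_i$ | $4\cdot10^{-9}$ | $0.0003$ | $0.0484$ | $0.4330$ | $0.9138$ | $0.9994$ | $1-7\cdot10^{-9}$ |

Beyond sites $\pm4$, all increments are below $10^{-8}$ and shrink by a factor of at least $100$ at each site.

Scale the prizes so that both are close to one. By Lemma 6.1, if $\epsilon$ is small enough, there is a stationary solution with the prizes of the race and with data as close as we please to those above. In particular, we may suppose that
$$1.99\le\bar r_0\le2.01,\qquad 1.99\le1/\bar r_{-1}\le2.01,\qquad \bar r_1\ge11.$$
The same applies to the *mirror race*, in which the players are exchanged. We compare each of the two races with its own stationary solution.

### 6.2 The race is trapped

**Proposition 6.2.** *If $\epsilon$ is small enough, then for all $t\ge1$,*
$$1/2.01\le r_0(t)\le2.01\ \ (t\text{ odd}),\qquad r_1(t)\ge1.99,\ \ r_{-1}(t)\le1/1.99\ \ (t\text{ even}). \tag{6.1}$$

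**Proof.** We prove (6.1) by induction, together with the conditions below. They define an invariant cone for the difference $(a,b)$, in the usual manner of monotone dynamical systems. Write $s^+=\max(s,0)$.

**At odd times**, $h:=a_0+b_0>0$ and $\mathsf T(h)$ holds on both sides. Further:

- **(O1)** $b_0/3\le a_0\le12b_0$. If $r_0(t)\ge5/4$, then $a_0\ge0.6b_0$.
- **(O2)** On both sides, $s_2\ge-0.0025h$ and $u_2\ge5s_2^+-0.03h$.

**At even times**, $h:=a_1+b_{-1}>0$ and $\mathsf T(h)$ holds on both sides. Further:

- **(E)** On both sides, $u_1\ge0$, $\ -0.005h\le s_1\le u_1/2.01$, and $u_3\ge-0.01h$.

The induction runs for the race and its mirror simultaneously. So we need only prove the upper bounds in (6.1). For these, we note that
$$r_i(t+1)\le\bar r_i\iff(a_{i+1}-\bar r_ib_{i+1})+(\bar r_ib_{i-1}-a_{i-1})\ge0. \tag{6.2}$$

By Theorem 2.1, (6.1) makes the leader's odds at least $1.99$, $9.9$ and $200$ at indices $1$, $2$ and $i\ge3$. The stationary solution satisfies these bounds too. So Lemma 5.1 applies at each step, and
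$$\beta\ge0.589,\ \ \alpha\le0.261\ \text{ at index }1;\qquad \alpha\le0.024,\ \ \kappa\le0.0016\ \text{ at index }2.$$
Each numerical claim about coefficients below is an inequality for a cubic in $p$, and is preserved by averaging.

*The base case, $t=1$.* Both values at the origin are close to $1/4$, so $(a_0,b_0)\approx(0.183,0.202)$. The pair $(u_2,s_2)$ is close to $(-0.0006,0)$ on the right and $(0.086,0.0003)$ on the left. The remaining differences are tails of the stationary solution. All the conditions hold with room to spare.

*From odd to even time.* We first check (6.1). If $r_0(t)\le5/4$, then Theorem 2.1 gives $r_{-1}(t+1)\le L(5/4)<0.49$. Otherwise, (O1) gives $a_0-\bar r_{-1}b_0\ge0.06h$, and (O2) gives $\bar r_{-1}b_{-2}-a_{-2}\ge-0.016h$. So (6.2) applies.

By (O1), $u_0,s_0\ge h/13$. By (O2) and $\beta\le2(1-\alpha)$,
$$u_1'\ge0.589s_0-0.03h>0.$$
Summing over the two sides gives $h'\ge0.529h$. Lemma 5.1 now yields $\mathsf T(h')$.

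Next,
$$s_1'=\big[\alpha s_0-\kappa(u_0-u_2)\big]+(1-\alpha)s_2.$$
At odds $r$, we have $\alpha/\kappa=(3r+1)/2$. On the left, this ratio is at least $3.48$, while $u_0-u_2\le3.12s_0$. On the right we use (Cvx), for which the ratio is at least $17$, while $u_0-u_2\le12.4s_0$. In both cases the bracket is non-negative. Hence $s_1'\ge-0.0025h\ge-0.005h'$.

We also have
$$u_1'-2.01s_1'=(\alpha+2.01\kappa)u_0+(\beta-2.01\alpha)s_0+c\,u_2-d\,s_2,$$
where $c=1-\alpha-2.01\kappa$ and $d=\beta+2.01(1-\alpha)$. The first two coefficients are non-negative, with sum at least $0.47$. Also $c\le1$ and $0\le d\le5c$. So the expression is at least $(0.47/13-0.03)h>0$.

Finally, (O2) and $\mathsf T(h)$ give $u_3'\ge-0.0052h\ge-0.01h'$. This proves (E).

*From even to odd time.* By (E), both terms in (6.2) with $i=0$ are non-negative. So (6.1) holds. At the origin, (5.3) gives
$$h'=(1-\alpha+\kappa)a_1+(\alpha+\beta)b_{-1}+(1-\alpha-\beta)b_1+(\alpha-\kappa)a_{-1}.$$
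The first two coefficients are at least $3/4$. The last two lie in $[0,1/4]$, because $p,q\le3/4$. Hence $h'\ge0.74h$.

At index two, (E) and $\mathsf T(h)$ give
$$-0.0018h\le s_2'\le0.013h,\qquad u_2'\le1.13h,\qquad\min(u_2',\,u_2'-5s_2')\ge-0.021h.$$
For the last bound, the coefficients of $u_1$, $s_1$ and $u_3$ in either expression lie in $[0,1]$, $[0,2]$ and $[0,1]$, and that of $s_3$ has modulus at most $7$. With $h'\ge0.74h$ and Lemma 5.1, we obtain (O2) and $\mathsf T(h')$.

It remains to prove (O1). By (Cvx), with coefficients evaluated at $\bar r_0$,
$$12b_0'-a_0'\ge(12\kappa-1+\alpha)a_1+(12-12\alpha+\beta)b_1+(12\alpha-\beta)b_{-1}-(12\kappa+\alpha)a_{-1}.$$
The four bracketed quantities are, in order, at least $0.13$, in $[0,10]$, at least $2.4$, and in $[0,1.2]$. By (E), the right side is at least $0.13a_1+1.8b_{-1}-0.05h>0$.

Suppose that $r_0(t+1)\ge5/4$. The coefficients at the origin are then averages over $r\in[5/4,2.01]$. Using $b_1\le a_1/2$, we find
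$$a_0'-0.6b_0'\ge\big(0.7(1-\alpha)-0.6\kappa-\beta/2\big)a_1+(\beta-0.6\alpha)b_{-1}+(\alpha+0.6\kappa)a_{-1}.$$
The first two coefficients are at least $0.09$, and the third lies in $[0,1]$. So the right side is at least $0.085h>0$.

Suppose instead that $r_0(t+1)\le5/4$, so that $p\le5/9$. Since $h\le V_++V_-$, (E) gives $m_{-1}(t)\le0.06$. The mirror race gives $n_1(t)\le0.06$. Now
$$m_0'=p^2m_1+(1-p^2)m_{-1},\qquad n_0'=q^2n_{-1}+(1-q^2)n_1,$$
and $3p^2+q^2\le91/81$. Hence $3m_0'+n_0'\le1.3$. But $3\bar m_0+\bar n_0\ge1.34$, so $3a_0'>b_0'$. This proves (O1) and completes the induction. ∎

**Proof of Theorem 2.4(1).** By Proposition 6.2 and Theorem 2.1, either player's odds are at least $1/2.01$ when the score is level. They are at least $R^{i-1}(1.99)$ when she leads by $i\ge1$. Her chance of winning every battle is therefore at least
$$\frac1{3.01}\cdot\frac{1.99}{2.99}\cdot\frac{9.9}{10.9}\cdot\Big(1-\sum_{l\ge0}\frac1{R^l(200)}\Big)>0.19.\qquad∎$$

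### 6.3 A large advantage is decisive

**Proof of Theorem 2.4(2).** Consider an auxiliary Markov chain begun at $(1,1)$. From $(j,k)$ it moves to $(j+1,k)$ with probability
$$\chi=\frac{M^-+N^-}{M+N}=2p-3p^2+2p^3,$$
and otherwise to $(j,k+1)$. Note that $7p/8\le\chi\le2p$.

By (3.2), the chain visits each state with probability $(M+N)/(V_++V_-)$. We have $(M+N)p=M$, and the values of $M$ on each line $j+k=\text{const}$ sum to $V_+$. So each step increases the first coordinate with probability at least $\frac78V_+/(V_++V_-)$.

Since $V_+/V_->4/3$, this exceeds $(1+6\delta)/2$ for some $\delta\in(0,1/8)$. When the chain reaches the line $j+k=2K$, its first coordinate thus has mean at least $1+(1+6\delta)(K-1)$.

Let $j_0=\lceil(1+\delta)K\rceil$, and suppose that $r(j_0,2K-j_0)<\delta$. By Theorem 2.1, $\chi\le2\delta$ at every state with $j\ge j_0$ and $j+k\le2K$. The same mean is then at most $j_0+4\delta K$, which is impossible for large $K$.

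So $r(j_0,2K-j_0)\ge\delta$ for large $K$. Theorem 2.1 now gives, for all $j\le K$,
$$r(j,K)\ge R^{\,j_0-K}(\delta)\ge\delta(1+2\delta)^{\delta K}.$$
The chance that Maxine loses any battle is at most $K\delta^{-1}(1+2\delta)^{-\delta K}$, which tends to zero. ∎

## 7. Race prospects

**Other battle rules.** Theorem 2.1 uses only homogeneity of the battle and the monotonicity in Lemma 3.1. We have not treated general convex costs or discounting, for which the incentive ratio does not determine the battle. Theorem 2.2(3) is unproved for small leads when $\eta>2$. Theorems 2.3 and 2.4 are proved only for the lottery.

**The selection threshold.** Theorem 2.4 leaves a gap between $1+\epsilon$ and $4/3$. The trapping in its first part resembles propagation failure for lattice fronts [7], which suggests that the race is trapped exactly when a stationary solution exists. Hammond [4] shows that the range of $\mathcal M$ is $[\lambda,\lambda^{-1}]$, with $\lambda\approx0.9999$ numerically. We have not proved the following.

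**Conjecture 7.1.** *In the lottery race, the player with the larger prize wins with probability tending to one if and only if $V_+/V_-\notin[\lambda,\lambda^{-1}]$.*

## References

1. S. Deng, Q. Fu, J. Li and Z. Wu. On rent dissipation in dynamic multi-battle contests. arXiv:2604.20192, 2026.
2. C. Ewerhart and J. Teichgräber. Multi-battle contests, finite automata, and the tug-of-war. Working paper, University of Zurich, 2019.
3. G. Grossman and C. Shapiro. Dynamic R&D competition. *Economic Journal* 97, 1987.
4. A. Hammond. On the Trail of Lost Pennies: player-funded tug-of-war on the integers. arXiv:2209.07451.
5. A. Hammond. From tug-of-war to Brownian Boost: explicit ODE solutions for player-funded stochastic-differential games. arXiv:2510.07682.
6. C. Harris and J. Vickers. Racing with uncertainty. *Review of Economic Studies* 54, 1–21, 1987.
7. J. Keener. Propagation and its failure in coupled systems of discrete excitable cells. *SIAM Journal on Applied Mathematics* 47, 1987.
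8. T. Klumpp, K. Konrad and A. Solomon. The dynamics of majoritarian Blotto games. *Games and Economic Behavior* 117, 2019.
9. T. Klumpp and M. Polborn. Primaries and the New Hampshire effect. *Journal of Public Economics* 90, 1073–1114, 2006.
10. K. Konrad and D. Kovenock. Multi-battle contests. *Games and Economic Behavior* 66, 256–274, 2009.
11. D. Zizzo. Racing with uncertainty: a patent race experiment. *International Journal of Industrial Organization* 20, 877–902, 2002.
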